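# Plektonic Sectors Associated with Infravacua of Gapless Quantum Field Theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** In three spacetime dimensions, charges localized in spacelike cones may obey braid group statistics. The general theory of such charges is more than thirty years old, but no relativistic local net seems to be known which carries them.

We show that they occur in every theory without a mass gap which satisfies duality for cones, once the vacuum is replaced by a suitable infravacuum. To each pure state of a lattice spin system we associate an irreducible, locally normal, positive energy representation of the observables. Duality for cones passes from the state to this representation. The braided category of sectors of the state then embeds fully into that of the representation, and all sectors so obtained have positive energy.

In particular, the free massless scalar field in $2+1$ dimensions realizes every unitary braided fusion category by sectors which can be localized in arbitrary spacelike cones. In $3+1$ dimensions one obtains Fermi sectors in purely Bosonic theories.

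## Introduction

This paper deals with two notions of local quantum physics which have so far been studied separately. A *plekton* is a charge whose statistics is a non-Abelian representation of the braid group. An *infravacuum* is a background of infinitely many soft quanta whose total energy can be made arbitrarily small. We shall see that backgrounds of the second kind produce charges of the first kind.

### The Theory of Cone-Localized Sectors

Buchholz and Fredenhagen proved that the charge of a massive particle can be localized in any spacelike cone, and they developed the theory of composition and statistics for such charges [BF82]. In four dimensions this theory leads to a compact gauge group [DR90]. In three dimensions it leads to braided categories [FGM90, FGR96].

Without a mass gap, charges need not be localizable relative to the vacuum. Buchholz suggested comparing them instead with infravacua of the kind found by Kraus, Polley and Reents [Buc82, KPR77]. Kunhardt showed that this restores cone localization for certain sectors of the free massless field [Kun98].

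### What Is Proved Here

**The state of the problem.** Our point of departure is Binnenhei's thesis [Bin98]. It stresses how few of the structures predicted by superselection theory have been exhibited in models. It records the hope attached to infravacua, and it closes by asking whether free fields can yield plektonic statistics and symmetries beyond compact groups. These questions are posed there for quasi-free endomorphisms, with two dimensions in view. We take them up in three dimensions, for general endomorphisms.

Here the known results are largely negative. There are no free massive anyon fields localized in spacelike cones [Mun98], and massive particles with braid group statistics must scatter [BM12]. Plaschke's anyon fields are either localized only in wedges or not relativistic [Pla12, Pla14].

On the lattice much more is known. The method of [BF82] has been adapted to spin systems [Naa11, Oga22], and the sectors of the Levin–Wen models have been determined [BK26]. These models have neither continuous translations nor a relativistic spectrum condition.

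**Results.** We prove that every gapless relativistic theory contains the sector theories of all such spin systems.

*Section 1* fixes the assumptions.

*Section 2* embeds a spin system into the soft modes of the theory. Each lattice site is placed in its own direction, at a very large distance. Every representation $\sigma$ of the spin system then gives a positive energy representation $\pi_\sigma$ of the observables. The idea of storing an infinite system in soft modes is due to Doplicher and Spera [DS82] and to Buchholz and Doplicher [BD84], who obtained representations of types II and III in this way. What we add is control of the angular localization.

*Section 3* shows that duality, fusion and braiding pass from $\sigma$ to $\pi_\sigma$ (Theorem 3.4). This yields all Drinfeld centres in $2+1$ dimensions and Fermi sectors in $3+1$ dimensions.

*Section 4* treats the free massless scalar field in $2+1$ dimensions. The general theorem refers to cones based on the equal-time planes of one Lorentz frame. For the free field we remove this restriction (Theorem 4.3).

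Two limitations should be stated at once. The reference representation is an infravacuum, and the existence of plektons relative to a true vacuum remains open. Also, duality is obtained up to an arbitrarily small widening of the cone.

## 1. Cone-Localized Sectors

### 1.1. Nets and cones

We work on Minkowski space $\mathbb R^{1+s}$, $s\ge2$, and write $|x|=|x^0|+|\mathbf x|$.

A *cap* $D\subset S^{s-1}$ is the set of unit vectors making an angle less than $\theta$ with a given axis, where $0<\theta<\pi$. Put
$$S_D=\{\lambda v\mid \lambda>0,\ v\in D\},\qquad C_D=\{x\mid |x^0|<\operatorname{dist}(\mathbf x,\mathbb R^s\setminus S_D)\}.$$
An *upright cone* is a set $C=a+C_D$. The interior of its spacelike complement is $C'=a+C_{D'}$, where $D'$ is the complementary cap. We write $C\Subset C_1$ if the apices agree and $\overline D\subset D_1$.

We make the following assumptions.

**(A1)** $O\mapsto\mathfrak A(O)$ is an isotonous, local net of von Neumann algebras on a separable Hilbert space $\mathcal H_0$, indexed by open double cones. At least one $\mathfrak A(O)$ is properly infinite. For an open region $G$, let $\mathfrak A(G)$ be the $C^*$-algebra generated by the $\mathfrak A(O)$ with $O\subset G$. The defining representation $\pi_0$ of $\mathfrak A=\mathfrak A(\mathbb R^{1+s})$ is irreducible.

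**(A2)** The translations act covariantly by $\alpha_a=\operatorname{Ad}U(a)$. Here $U$ is strongly continuous, has spectrum in the closed forward light cone, and fixes a unit vector $\Omega$.

**(A3)** There is no mass gap: the Hamiltonian has spectrum in $(0,\delta)$ for every $\delta>0$.

**(A4)** The representation $\pi=\pi_0$ satisfies *duality*, by which we mean
$$\pi(\mathfrak A(C'))'\subset\pi(\mathfrak A(C_1))''\qquad\text{whenever } C\Subset C_1. \tag{1.1}$$

Condition (1.1) is weaker than Haag duality for cones.

A representation has *positive energy* if the translations are implemented in it by a strongly continuous unitary group obeying the spectrum condition. By an *infravacuum* we mean an irreducible, locally normal, positive energy representation which has normal states $\omega_m$ with two properties:

- on each $\mathfrak A(O)$, the state $\omega_m$ equals the vacuum state for large $m$;
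- the energy–momentum distribution of $\omega_m$ tends weakly to the point mass at $0$.

### 1.2. The category of sectors

Let $\pi$ be irreducible and satisfy duality. A representation $\pi_1$ is *cone-localizable* relative to $\pi$ if
$$\pi_1|_{\mathfrak A(C')}\simeq\pi|_{\mathfrak A(C')}\qquad\text{for all upright cones } C. \tag{1.2}$$
Fix $v_*\in S^{s-1}$, and call a cone *allowed* if $v_*\notin\overline D$. The allowed cones form a directed set. Let $\mathfrak B_\pi$ be the norm closure of the union of the algebras $\pi(\mathfrak A(C))''$ with $C$ allowed.

The objects of the category $\Delta(\pi)$ are the endomorphisms $\varrho$ of $\mathfrak B_\pi$ such that:

- $\varrho$ is normal on each of these algebras;
- $\varrho\pi$ is cone-localizable;
- $\varrho$ is *localized* in some allowed cone $C$, that is, $\varrho\pi=\pi$ on $\mathfrak A(C')$.

The arrows are the intertwiners, and the tensor product of objects is composition. If $\varrho_1$ is localized in $C_1$, the statistics operator is
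$$\varepsilon(\varrho_1,\varrho_2)=V^*\varrho_1(V). \tag{1.3}$$
Here $V$ is a unitary transporting $\varrho_2$ to an allowed cone $C_2$, such that $C_1$ and $C_2$ remain spacelike after a small widening. For $s=2$ one takes $C_2$ clockwise from $C_1$.

This makes $\Delta(\pi)$ a braided tensor $C^*$-category, symmetric for $s\geq3$ [BF82, DR90, FGM90]. The small widenings in (1.1) do not affect the construction; compare [Oga22] and [BK26, Section 2.2].

### 1.3. Spin systems

Let $\Gamma\subset\mathbb R^s$ be the set of vertices, or of midpoints of edges, of $\mathbb Z^s$, translated so that $0\notin\Gamma$. We number the sites by $n=1,2,\dots$ and let $v_n\in S^{s-1}$ be the direction of the $n$th site.

Let $\mathfrak S=\bigotimes_n M_d(\mathbb C)$, and let $\mathfrak S(\Lambda)$ be the subalgebra belonging to a set $\Lambda$ of sites. A *lattice cone* is a set $\Gamma\cap(b+S_D)$, and we put $\Lambda_D=\Gamma\cap S_D$.

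An irreducible representation $\sigma$ of $\mathfrak S$ satisfies *duality* if
$$\sigma(\mathfrak S(\Lambda^c))'\subset\sigma(\mathfrak S(\Lambda_1))'' \tag{1.4}$$
for all lattice cones $\Lambda\subset\Lambda_1$ with $\overline D\subset D_1$. It suffices to prove (1.4) with finitely many sites added to $\Lambda_1$, because the left side commutes with the matrix algebra of the added sites.

The algebra $\mathfrak B_\sigma$ and the category $\Delta(\sigma)$ are defined as in Section 1.2, with $\Lambda^c$ in place of $C'$.

## 2. Spin Systems in the Infrared

### 2.1. Soft matrix units

All systems of matrix units $(e_{ij})_{0\le i,j<d}$ are understood to satisfy $\sum_i e_{ii}=1$.

**Lemma 2.1.** *For all $\varepsilon,L>0$ there are matrix units $e_{ij}$ in a local algebra with*
$$\|(1-e_{00})\Omega\|<\varepsilon,\qquad \|(U(a)-1)e_{ij}\Omega\|<\varepsilon\quad(|a|\le L).$$

*Proof.* By (A3), the spectral subspace of the Hamiltonian for $[0,\delta]$ is infinite dimensional. Choose orthonormal vectors $\Phi_0=\Omega,\Phi_1,\dots,\Phi_{d-1}$ in it. The spectrum condition gives $\|(U(a)-1)\Phi_i\|\le\delta|a|$. Choose matrix units $E_{ij}$ on $\mathcal H_0$ with $E_{ij}\Phi_k=\delta_{jk}\Phi_i$.

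A properly infinite local algebra contains matrix units $f_{ij}$. Both $E_{00}$ and $f_{00}$ have infinite rank, so $E_{ij}=e^{ih}f_{ij}e^{-ih}$ for some bounded self-adjoint $h$. By Kaplansky's theorem, $h$ is the strong limit of a bounded net of local self-adjoint operators $h_\lambda$. The local matrix units $e_{ij}=e^{ih_\lambda}f_{ij}e^{-ih_\lambda}$ converge strongly to $E_{ij}$, and
$$\|(U(a)-1)e_{ij}\Omega\|\le2\|(e_{ij}-E_{ij})\Omega\|+\delta|a|.$$
Take $\delta$ small and then $\lambda$ large. ∎

**Lemma 2.2.** *Let $F$ be a finite subset of the unit ball of $\mathcal H_0$, and let $\varepsilon>0$. There is a double cone $O$ such that*
$$\|b\Psi\|\le\|b\Omega\|+\varepsilon\|b\|\qquad(\Psi\in F,\ b\in\mathfrak A(O)').$$

*Proof.* By Kaplansky's theorem there are local contractions $c_\Psi$ with $\|c_\Psi\Omega-\Psi\|\le\varepsilon$. Choose $O$ so that $\mathfrak A(O)$ contains them all, and commute $b$ past $c_\Psi$. ∎

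Fix a dense sequence $\Psi_1=\Omega,\Psi_2,\dots$ in the unit ball of $\mathcal H_0$, and put $\varepsilon_n=2^{-n}d^{-2n}$. Suppose that matrix units $e^m_{ij}$ have been chosen for the sites $m<n$. We then let $F_n$ be the finite set of vectors $e\Psi_k$, where $k\le n$ and $e$ is a product, possibly empty, of matrix units belonging to distinct sites $m<n$.

**Proposition 2.3.** *There are matrix units $e^n_{ij}\in\mathfrak A(O_n)$ and numbers $r_n\ge4^n$ with the following properties.*

**(S1)** *The double cones $O_n$ are mutually spacelike, and for all but finitely many $n$*
$$O_n\subset(0,r_nv_n)+\{z\mid |z|<2^{-n-1}r_n\}.$$

**(S2)** $\|(1-e^n_{00})\Omega\|\le2^{-n-1}$.

**(S3)** $\|[U(a),e^n_{ij}]\Psi\|\le\varepsilon_n$ *for $|a|\le n$ and $\Psi\in F_n$.*

*Proof.* At step $n$, take $e_{ij}$ from Lemma 2.1 and $O$ from Lemma 2.2, with $\varepsilon=\varepsilon_n/3$, $L=n$ and $F=F_n$. Put $e^n_{ij}=\alpha_{(0,r_nv_n)}(e_{ij})$. The estimates of Lemma 2.1 are translation invariant, so (S2) holds.

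For large $r_n$, condition (S1) holds as well, and $b=e^n_{ij}-\alpha_{-a}(e^n_{ij})$ commutes with $\mathfrak A(O)$ for all $|a|\le n$. Then
$$\|[U(a),e^n_{ij}]\Psi\|=\|b\Psi\|\le\|b\Omega\|+2\varepsilon\le\varepsilon_n.\qquad∎$$

### 2.2. The representations $\pi_\sigma$

This subsection uses only (S1) and (S2).

Let $M_n$ be the span of the $e^n_{ij}$. We identify $\mathfrak S$ with the $C^*$-algebra generated by the $M_n$, and put
$$\mathfrak N=\mathfrak S'\cap\mathfrak A,\qquad p=\prod_ne^n_{00},\qquad\mathcal H_1=p\mathcal H_0 .$$
By (S2) we have $\|(1-p)\Omega\|\le\frac12$, so $\mathcal H_1\ne0$.

Let $e_{IJ}$ be the product matrix units of a finite set $N$ of sites. Every $b\in\mathfrak A$ has the expansion
$$b=\sum_{I,J}b_{IJ}e_{IJ},\qquad b_{IJ}=\sum_Ke_{KI}\,b\,e_{JK}. \tag{2.1}$$
The coefficients commute with $M_n$ for $n\in N$, and also with every other $M_n$ that commutes with $b$. By (S1), each double cone is spacelike to all but finitely many $O_n$. For local $b$ and large $N$ we therefore have $b_{IJ}\in\mathfrak N$.

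Let $\sigma$ be a representation of $\mathfrak S$ on $\mathcal H_\sigma$. On $\mathcal H_0\otimes\mathcal H_\sigma$ define
$$s_n=\sum_{i,j}e^n_{ij}\otimes\sigma(e^n_{ji}),\qquad S_n=s_1\cdots s_n .$$
The $s_n$ are commuting self-adjoint unitaries, and $s_n$ exchanges $m\otimes1$ with $1\otimes\sigma(m)$ for $m\in M_n$. For local $b$, the operator
$$\hat\pi_\sigma(b)=S_n(b\otimes1)S_n=\sum_{I,J}b_{IJ}\otimes\sigma(e_{IJ}) \tag{2.2}$$
is independent of $n$ once $n$ is large. This defines a locally normal representation of $\mathfrak A$ which commutes with $\mathfrak S\otimes1$.

We let $\pi_\sigma$ be its restriction to $\mathcal H_1\otimes\mathcal H_\sigma$. Thus
$$\pi_\sigma(cm)=c|_{\mathcal H_1}\otimes\sigma(m)\qquad(c\in\mathfrak N,\ m\in\mathfrak S). \tag{2.3}$$

**Proposition 2.4.** *The intertwiners from $\pi_\sigma$ to $\pi_\tau$ are precisely the operators $1\otimes T$, where $T$ intertwines $\sigma$ and $\tau$. If $\sigma_0$ is the GNS representation of the product state in which all $e^n_{00}$ have value $1$, then $\pi_{\sigma_0}\simeq\pi_0$.*

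*Proof.* For local $b$, (2.1) gives $pbp=b_{00}p$. Since $\mathfrak A$ is irreducible, $\mathfrak N$ acts irreducibly on $\mathcal H_1$. The first assertion now follows from (2.3).

Let $\xi_0$ be the cyclic vector of $\sigma_0$, and let $\Psi\in\mathcal H_1$ be a unit vector. Then
$$\langle\Psi\otimes\xi_0,\pi_{\sigma_0}(b)\,\Psi\otimes\xi_0\rangle=\langle\Psi,b_{00}\Psi\rangle=\langle\Psi,b\Psi\rangle .$$
Two irreducible representations with a common vector state are equivalent. ∎

### 2.3. Positivity of the energy

**Theorem 2.5.** *Every $\pi_\sigma$ has positive energy. If $\sigma$ is irreducible, then $\pi_\sigma$ is an infravacuum.*

*Proof.* Put $U_n(a)=S_n(U(a)\otimes1)S_n$. Then
$$U_n(a)-U_{n-1}(a)=S_n\,[U(a)\otimes1,s_n]\,S_{n-1}. \tag{2.4}$$
Apply this to $\Psi_k\otimes\xi$ with $\|\xi\|=1$, and expand $s_n$ and $S_{n-1}$ in matrix units. There are $d^{2n}$ terms. For $n\ge\max(k,|a|)$, each has norm at most $\varepsilon_n$ by (S3), so the sum has norm at most $2^{-n}$.

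Hence $U_n(a)$ converges strongly, locally uniformly in $a$, and so does $U_n(a)^*=U_n(-a)$. The limit $\hat U$ is a strongly continuous unitary representation.

If the Fourier transform of $f\in L^1$ vanishes on the closed forward light cone, then $\int f(a)U_n(a)\,da=0$. This identity passes to the limit, so $\hat U$ obeys the spectrum condition.

For local $b$ and large $n$, (2.2) gives $U_n(a)\hat\pi_\sigma(b)U_n(a)^*=\hat\pi_\sigma(\alpha_a(b))$. Thus $\hat U$ implements the translations. Moreover, $U_n(a)$ commutes with $M_k\otimes1=S_n(1\otimes\sigma(M_k))S_n$ for $k\le n$. So $\hat U$ commutes with $\mathfrak S\otimes1$ and restricts to $\mathcal H_1\otimes\mathcal H_\sigma$. This proves the first assertion.

Now let $\Phi_m=S_m(\Omega\otimes\xi)$. By (2.2), this vector induces the vacuum state on any given $\mathfrak A(O)$ for large $m$. It is fixed by $U_m$. Applying (2.4) to $\Phi_m$ for $n>m$, and estimating as before, we get
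$$\|(\hat U(a)-1)\Phi_m\|\le2^{-m}\qquad(|a|\le m).$$
So its energy–momentum distribution tends to the point mass at $0$.

The closed span of $\mathfrak S\mathcal H_1$ is $\mathfrak A$-invariant by (2.1), and hence equals $\mathcal H_0$. Restriction to $\mathcal H_1\otimes\mathcal H_\sigma$ is therefore an isomorphism on the von Neumann algebra $(\mathfrak S\otimes1)'$, which contains $\hat\pi_\sigma(\mathfrak A)$ and $\hat U$. Thus the $\Phi_m$ define the required normal states of $\pi_\sigma$. Irreducibility follows from Proposition 2.4. ∎

## 3. Superselection Sectors Relative to $\pi_\sigma$

### 3.1. Localization and duality

This subsection again uses only (S1) and (S2).

Call a cap $D$, and any upright cone with this cap, *regular* if $\operatorname{dist}(v_n,\partial S_D)\ge2^{-n}$ for all but finitely many $n$. For a fixed axis, the angles $\theta$ violating the $n$th inequality form a set of measure $O(2^{-n})$. By the Borel–Cantelli lemma, almost every $\theta$ gives a regular cap.

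**Lemma 3.1.**

*a) If $C=a+C_D$ is regular, there is a finite set $N$ of sites such that $O_n\subset C$ for $n\in\Lambda_D\setminus N$, and $O_n\subset C'$ for $n\in\Lambda_D^c\setminus N$.*

*b) For every upright cone $C$ there is a lattice cone $\Lambda$ with $O_n\subset C$ for all $n\in\Lambda$.*

*c) For every allowed lattice cone $\Lambda$ there is an allowed cone $C$ with $O_n\subset C$ for all $n\in\Lambda$.*

*d) For every allowed cone $C$ there is an allowed lattice cone $\Lambda$ with $O_n\subset C'$ for all $n\notin\Lambda$.*

*Proof.* a) For large $n$, every point of $O_n-a$ has the form $(0,r_nv_n)+z$ with $|z|<2^{-n}r_n$. The distance of $r_nv_n$ from $\partial S_D$ is at least $2^{-n}r_n$. The point therefore lies in $C_D$ or in $C_{D'}$, according as $v_n\in D$ or $v_n\in D'$.

b) Apply a) to a narrow regular cone inside $C$. Then move the apex of the resulting lattice cone outwards along its axis until $N$ is omitted.

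c), d) Apply a) to a slightly wider regular allowed cap. The finitely many exceptions are absorbed by moving the apex backwards along the axis, which enlarges a cone until it contains any given bounded set. ∎

**Lemma 3.2.** *Suppose that $O_n\subset C$ for all $n\in\Lambda$, and that $\tau=\sigma$ on $\mathfrak S(\Lambda^c)$. Then $\pi_\tau=\pi_\sigma$ on $\mathfrak A(C')$. Consequently, if $\tau$ is cone-localizable relative to $\sigma$, then $\pi_\tau$ is cone-localizable relative to $\pi_\sigma$.*

*Proof.* An observable localized in a double cone in $C'$ commutes with $\mathfrak S(\Lambda)$. It thus has an expansion (2.1) with coefficients in $\mathfrak N$ which involves only sites outside $\Lambda$. Now use (2.3). The second assertion follows from Lemma 3.1 b) and Proposition 2.4. ∎

**Proposition 3.3.** *If $\sigma$ satisfies duality, then so does $\pi_\sigma$.*

*Proof.* Since two regular cones can be inserted between any pair $C\Subset C_1$, we may assume that $C$ and $C_1$ are regular. Let $\Lambda=\Lambda_D$ and $\Lambda_1=\Lambda_{D_1}$. Choose one finite set $N$ which serves for both cones in Lemma 3.1 a).

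Put $\mathfrak N_N=\mathfrak S(N^c)'\cap\mathfrak A$. By (2.1), this algebra is generated by $\mathfrak N$ and $\mathfrak S(N)$. Expanding only in sites of $\Lambda\setminus N$, we see that $\mathfrak A(C)$ is generated by $\mathfrak A(C)\cap\mathfrak N_N$ and $\mathfrak S(\Lambda\setminus N)$. The corresponding statements hold for $C'$ and $C_1$.

Write $\mathcal H_\sigma=(\mathbb C^d)^{\otimes N}\otimes\mathcal K$ and $\sigma=\mathrm{id}\otimes\tilde\sigma$. By (2.3), $\mathfrak N_N$ acts only on $\mathcal H_1\otimes(\mathbb C^d)^{\otimes N}$, through a representation which does not depend on $\sigma$. Let $R(G)$ be the von Neumann algebra generated there by $\mathfrak A(G)\cap\mathfrak N_N$. The commutation theorem for tensor products gives
$$\begin{aligned}\pi_\sigma(\mathfrak A(C'))'&=R(C')'\ \bar\otimes\ \tilde\sigma(\mathfrak S(\Lambda^c\setminus N))',\\ \pi_\sigma(\mathfrak A(C_1))''&=R(C_1)\ \bar\otimes\ \tilde\sigma(\mathfrak S(\Lambda_1\setminus N))''.\end{aligned}\tag{3.1}$$

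First take $\sigma=\sigma_0$. By Proposition 2.4 and (A4), the first algebra in (3.1) is then contained in the second. Hence $R(C')'\subset R(C_1)$.

For the given $\sigma$, condition (1.4) yields
$$1\otimes\tilde\sigma(\mathfrak S(\Lambda^c\setminus N))'\subset\sigma(\mathfrak S(\Lambda^c))'\subset\sigma(\mathfrak S(\Lambda_1\cup N))''.$$
So the second tensor factors in (3.1) are nested as well. ∎

*Remark.* If $\pi_0$ and $\sigma$ satisfy exact Haag duality for cones, one can take $C_1=C$ in this proof. Then $\pi_\sigma$ satisfies exact Haag duality for every regular cone.

### 3.2. Transfer of the braided category

**Theorem 3.4.** *Assume (A1)–(A4), and let $\sigma$ be an irreducible representation of a spin system in $\mathbb R^s$ which satisfies duality. Then $\pi_\sigma$ is an infravacuum which satisfies duality, and*
$$\varrho\mapsto\mathrm{id}\otimes\varrho,\qquad T\mapsto1\otimes T$$
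*is a fully faithful, braided, strict tensor $*$-functor from $\Delta(\sigma)$ to $\Delta(\pi_\sigma)$. The representations $(\mathrm{id}\otimes\varrho)\pi_\sigma$ are locally normal and have positive energy.*

*Proof.* The first assertion is contained in Theorem 2.5 and Proposition 3.3.

Let $\hat{\mathfrak B}$ be the norm closure of the union of the algebras $B(\mathcal H_1)\,\bar\otimes\,\sigma(\mathfrak S(\Lambda))''$ with $\Lambda$ allowed. By Lemma 3.1 d) and (2.1), each $\pi_\sigma(\mathfrak A(C))''$ with $C$ allowed is contained in one of these algebras.

An object $\varrho$ of $\Delta(\sigma)$ maps each allowed lattice cone algebra normally into another one. So $\mathrm{id}\otimes\varrho$ is a well-defined endomorphism of $\hat{\mathfrak B}$, normal on each of the algebras above. By (2.3),
$$(\mathrm{id}\otimes\varrho)\pi_\sigma=\pi_{\varrho\sigma}.$$
This representation is locally normal and has positive energy by Section 2. By Lemmas 3.1 c) and 3.2, it is cone-localizable and localized in some allowed cone $C$.

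Let $C\subset C_1\Subset C_2$ be allowed. The algebra $\pi_{\varrho\sigma}(\mathfrak A(C_1))$ commutes with $\pi_{\varrho\sigma}(\mathfrak A(C_1'))=\pi_\sigma(\mathfrak A(C_1'))$. By duality it lies in $\pi_\sigma(\mathfrak A(C_2))''$. Thus $\mathrm{id}\otimes\varrho$ restricts to an endomorphism of $\mathfrak B_{\pi_\sigma}$, and it is an object of $\Delta(\pi_\sigma)$.

The functor is fully faithful by Proposition 2.4. It preserves tensor products, because
$$(\mathrm{id}\otimes\varrho_1)(\mathrm{id}\otimes\varrho_2)=\mathrm{id}\otimes\varrho_1\varrho_2,\qquad(1\otimes T_1)\,(\mathrm{id}\otimes\varrho_1)(1\otimes T_2)=1\otimes T_1\varrho_1(T_2).$$

Finally, let $\varrho_1$ be localized in $\Lambda_1$, and take $C_1$ from Lemma 3.1 c). Choose $C_2$ as required in (1.3). By Lemma 3.1 b) there is a lattice cone $\Lambda_2$ whose double cones $O_n$ lie in $C_2$. Its directions lie in the cap of $C_2$, and we may take it arbitrarily far out.

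If $V$ transports $\varrho_2$ to $\Lambda_2$, then $1\otimes V$ transports $\mathrm{id}\otimes\varrho_2$ to $C_2$. Hence
$$\varepsilon(\mathrm{id}\otimes\varrho_1,\mathrm{id}\otimes\varrho_2)=1\otimes V^*\varrho_1(V)=1\otimes\varepsilon(\varrho_1,\varrho_2).\qquad∎$$

### 3.3. Plektons in three dimensions

Let $\mathcal C$ be a unitary fusion category. The Levin–Wen model of $\mathcal C$ on $\mathbb Z^2$ has a unique frustration-free ground state, which is pure. We use two known facts about its GNS representation $\sigma$.

1. It satisfies Haag duality for cone-shaped regions [OPR25, NPW26], and in particular (1.4).
2. The objects of $\Delta(\sigma)$ with finite dimensional spaces of self-intertwiners form a category which is unitarily braided equivalent to the Drinfeld centre $Z(\mathcal C)$. This is the main theorem of [BK26]; the duality assumed there is supplied by the first fact.

For Abelian quantum double models the corresponding facts go back to [FN15]. Theorem 3.4 now gives the following.

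**Corollary 3.5.** *Let $s=2$ and assume (A1)–(A4). For every unitary fusion category $\mathcal C$ there is an infravacuum $\pi$, satisfying duality, such that $\Delta(\pi)$ contains $Z(\mathcal C)$ as a full braided subcategory. Its objects are locally normal and have positive energy.*

A unitary braided fusion category is a full braided subcategory of its own centre, so all such categories occur. For instance, one obtains Fibonacci plektons, with $\varrho^2\simeq\mathrm{id}\oplus\varrho$ and statistics dimension $(1+\sqrt5)/2$.

### 3.4. Fermi statistics in four dimensions

For $s\ge3$ we use a stabilizer model which goes back to Bravyi and Kitaev [BrK02]; see also [LW03]. We prove the properties that we need.

Put a qubit with Pauli operators $X_e,Z_e$ on each edge $e$ of $\mathbb Z^s$, and order the edges linearly. Define
$$A_e=Z_e\prod_{f<e,\ f\text{ adjacent to }e}X_f,\qquad B_x=\prod_{e\ni x}X_e .$$
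For a finite set $c$ of edges let $A_c=\prod_{e\in c}A_e$, which is defined up to a sign. Let $\partial c$ be the set of vertices of odd degree in $c$. Then
$$A_cA_{c'}=(-1)^{|\partial c\cap\partial c'|}A_{c'}A_c,\qquad A_cB_x=(-1)^{|\partial c\cap\{x\}|}B_xA_c. \tag{3.2}$$

Let $\mathcal P$ be the group of finite Pauli products modulo phases, and let $\mathcal P(\Lambda)$ be the subgroup supported in $\Lambda$. Let $\mathcal S\subset\mathcal P$ be generated by the $B_x$ and by the $A_c$ with $\partial c=\emptyset$. These operators commute with each other.

They also form a maximal commuting set. Indeed, every element of $\mathcal P$ has the form $A_c\prod_{e\in g}X_e$. If it commutes with $\mathcal S$, then $\partial c=\emptyset$, and $g$ meets every cycle in an even number of edges. So $g$ is the edge boundary $\delta Y$ of a vertex set $Y$. Since $g$ is finite and $s\ge2$, we can take $Y$ finite, and the element lies in $\mathcal S$.

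Every joint eigenvalue assignment for the operators of $\mathcal S$ therefore extends to a unique state of $\mathfrak S$, which is pure. Fix one such state and let $\sigma$ be its GNS representation. The space $\mathcal H_\sigma$ has an orthonormal basis indexed by $\mathcal P/\mathcal S$.

**Proposition 3.6.** *The representation $\sigma$ satisfies duality, and $\Delta(\sigma)$ contains an automorphism $\varrho$ with $\varepsilon(\varrho,\varrho)=-1$.*

*Proof.* 1. The compact dual group $G$ of $\mathcal P/\mathcal S$ acts on $\mathcal H_\sigma$ by diagonal unitaries. The operators of $\mathcal S$, normalized to fix the cyclic vector, form a dense subgroup of $G$.

A character $t\in G$ is determined by two edge sets. The set $c=\{e\mid t(X_e)=-1\}$ has even degree at every vertex. The set $\{e\mid t(A_e)=-1\}$ has the form $\delta Y$. If $c$ and $Y$ are finite, then $t$ is the character given by $A_c\prod_{x\in Y}B_x$.

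For open or closed cones, write $\Lambda\prec\Lambda_1$ if $\Lambda_1$ has a strictly wider cap and contains the $10s$-neighbourhood of $\Lambda$. This implies $\Lambda_1^c\prec\Lambda^c$. We claim:

$(*)$ *If $t$ is trivial on $\mathcal P(\Lambda^c)$ and $\Lambda\prec\Lambda_1$, then $t$ is a limit of elements of $\mathcal S\cap\mathcal P(\Lambda_1)$.*

In this situation $c\subset\Lambda$, and $\delta Y$ lies within distance $1$ of $\Lambda$. The complement of $\Lambda_1$ is connected. After replacing $Y$ by its complement if necessary, $Y$ therefore has distance at least $2$ from $\Lambda_1^c$. We approximate $Y$ by its finite subsets. To approximate $c$, we cut it off at a large radius and join the loose ends in pairs, by paths which run close to $\Lambda$ at about that radius. This proves $(*)$.

2. Let $\Lambda\prec\Lambda_1\prec\Lambda_2$. Conjugation by $G$ changes Pauli operators only by signs, so it preserves $\sigma(\mathfrak S(\Lambda^c))'$. This algebra is therefore generated by nonzero operators $y$ with $tyt^*=t(\chi)y$ for some $\chi\in\mathcal P/\mathcal S$.

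Such a $\chi$ is annihilated by $\mathcal S\cap\mathcal P(\Lambda^c)$. By $(*)$, applied to $\Lambda_1^c\prec\Lambda^c$, it is annihilated by every $t$ which is trivial on $\mathcal P(\Lambda_1)$. Hence $\chi$ has a representative $q\in\mathcal P(\Lambda_1)$.

The operator $\sigma(q)^*y$ commutes with $G$, so it is diagonal. It also commutes with $\sigma(\mathcal P(\Lambda_1^c))$. It is thus a function on $\mathcal P/\mathcal S$ which is constant on the cosets of the image of $\mathcal P(\Lambda_1^c)$. The characters trivial on $\mathcal P(\Lambda_1^c)$ separate these cosets, so they generate the von Neumann algebra of all such functions. By $(*)$ they lie in $\sigma(\mathfrak S(\Lambda_2))''$.

Therefore $y\in\sigma(\mathfrak S(\Lambda_2))''$. By the remark after (1.4), this proves duality.

3. Let $\gamma$ be an infinite simple path starting at $x$, with initial segments $\gamma_n$. Then $\beta_\gamma=\lim\operatorname{Ad}A_{\gamma_n}$ is an involutive automorphism of $\mathfrak S$, localized near $\gamma$. By (3.2), it reverses the sign of $B_x$ and fixes all other generators of $\mathcal S$.

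The transformed state thus depends only on $x$, and a change of $x$ changes it by an inner automorphism. So all the representations $\sigma\beta_\gamma$ are equivalent. If $\gamma$ runs in an allowed cone, $\beta_\gamma$ therefore extends to an object $\varrho$ of $\Delta(\sigma)$ with $\varrho^2=\mathrm{id}$.

Let $\gamma'$ start at $x'$ and run in a second cone, chosen as in (1.3). Let $c_n$ be a path which follows $\gamma$ out to radius $n$, crosses over to $\gamma'$ within a fixed allowed cone, and returns to $x'$. For fixed $m$, the cycles $c_n+c_m$ converge edgewise as $n\to\infty$, and so the corresponding elements of $G$ converge.

With suitable phases, the operators $\sigma(A_{c_n})$ therefore converge strongly to a unitary $V$. It intertwines $\sigma\beta_\gamma$ and $\sigma\beta_{\gamma'}$. Since $\partial c_n=\{x,x'\}$, relation (3.2) gives $\beta_\gamma(A_{c_n})=-A_{c_n}$. By normality, $\varrho(V)=-V$, and hence $\varepsilon(\varrho,\varrho)=-1$. ∎

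**Corollary 3.7.** *Let $s\ge3$ and assume (A1)–(A4). There is an infravacuum, satisfying duality, relative to which the net has a simple, locally normal, cone-localizable sector with positive energy and Fermi statistics.*

*Remark.* This sector is itself an infravacuum satisfying duality, since it comes from another joint eigenstate of $\mathcal S$. It is Fermionic relative to the first background and trivial relative to itself. Statistics in the sense of [BF82] is thus a property of a representation together with its background. Positivity of the energy and duality do not single out that background.

## 4. The Free Massless Field in Three Dimensions

For the free field, one matrix algebra can be approximately localized at several points of a light ray. This allows us to use the same spin system in all Lorentz frames.

### 4.1. The net

Let $\mathfrak h=L^2(\mathbb R^2)$, $\mathbf p=-i\nabla$ and $\mu=|\mathbf p|$. The translations act on $\mathfrak h$ by $u(a)=e^{i(a^0\mu-\mathbf a\cdot\mathbf p)}$. The Weyl operators $W(h)=e^{i\phi(h)}$ on Fock space satisfy
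$$W(h)W(h')=e^{-\frac i2\operatorname{Im}\langle h,h'\rangle}W(h+h'),\qquad\langle\Omega,W(h)\Omega\rangle=e^{-\|h\|^2/4}.$$
For open $B\subset\mathbb R^2$, let $K(B)$ be the closure of
$$\{\mu^{-1/2}f+i\mu^{1/2}g\mid f,g\in C_c^\infty(B,\mathbb R)\}.$$
The double cone over a disc $B$ carries the algebra $W(K(B))''$. The resulting net is covariant under Poincaré transformations and dilations, all of which fix $\Omega$. It satisfies (A1)–(A3).

For completeness we verify (A4).

**Lemma 4.1.** *One has $\mathfrak A(C')'=\mathfrak A(C)''$ for every upright cone $C$.*

*Proof.* By Araki's theorem [Ara63], the commutant of $W(K)$ is generated by the Weyl operators of the symplectic complement of $K$. So let $h=\mu^{-1/2}f+i\mu^{1/2}g$ be symplectically orthogonal to $K(S_{D'})$, with real $f\in\dot H^{-1/2}$ and $g\in\dot H^{1/2}$. Then $f$ and $g$ are supported in $\overline{S_D}$. We must show that $h\in K(S_D)$.

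Multiplication by a function $\chi\in C_c^\infty$ is bounded on $\dot H^{1/2}(\mathbb R^2)$. Indeed, the difference formula for this norm gives
$$\|\chi g\|_{\dot H^{1/2}}^2\lesssim\|g\|_{\dot H^{1/2}}^2+\int|g|^2V_\chi,\qquad V_\chi(y)=\int\frac{|\chi(y)-\chi(z)|^2}{|y-z|^3}\,dz,$$
where $V_\chi\in L^2$ and $\dot H^{1/2}\subset L^4$. By transposition, the multiplication is also bounded on $\dot H^{-1/2}$.

Take $\chi=1$ near $0$. By scaling, the multipliers $\chi(\cdot/R)$ are uniformly bounded. They tend strongly to $1$ as $R\to\infty$, because $C_c^\infty$ is dense in both spaces. We may therefore assume that $f$ and $g$ have compact support. A small translation along the axis, followed by mollification, then approximates them by elements of $C_c^\infty(S_D)$. ∎

### 4.2. Matrix units on light rays

**Lemma 4.2.** *Let $O^{(0)},\dots,O^{(m)}$ be double cones which all meet one lightlike line, and let $\varepsilon>0$. There are matrix units $e^{(k)}_{jl}\in\mathfrak A(O^{(k)})$ with*
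$$\|(1-e^{(k)}_{00})\Omega\|<\varepsilon,\qquad\|(e^{(k)}_{jl}-e^{(0)}_{jl})\Omega\|<\varepsilon .$$

*Proof.* Choose points $z_k=z_0+t_k(1,w)\in O^{(k)}$, where $|w|=1$. Choose a double cone $O$ over a disc $B$ about the origin, so small that $z_k+O\subset O^{(k)}$ for all $k$. Let $\chi\in C_c^\infty(B)$ have norm one, and put $h_\kappa(y)=e^{i\kappa w\cdot y}\chi(y)$. As $\kappa\to\infty$,
$$\|u(t,tw)h_\kappa-h_\kappa\|\to0,\qquad\|(\mu/\kappa)^{\pm1/2}h_\kappa-h_\kappa\|\to0. \tag{4.1}$$
Both limits follow by dominated convergence after substituting $\mathbf p=\kappa w+\mathbf q$. For the negative power, one treats the region $|\mathbf p|\le\kappa/2$ separately. Its contribution decreases rapidly, since $\hat\chi$ does and $|\mathbf p|^{-1}$ is locally integrable.

For $c\in\{1,i\}$, the vector
$$(\mu/\kappa)^{-1/2}\operatorname{Re}(ch_\kappa)+i(\mu/\kappa)^{1/2}\operatorname{Im}(ch_\kappa)$$
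lies in $K(B)$. Since $\mu$ commutes with complex conjugation, (4.1) shows that it differs from $ch_\kappa$ by $o(1)$.

Put $h=u(z_0)h_\kappa$. Using the first limit in (4.1), we obtain $f_k,g_k\in u(z_k)K(B)$ with
$$\|f_k-h\|\to0,\qquad \|g_k-ih\|\to0 .$$
Rescaling $g_k$ by a factor tending to $1$, we may assume that $\operatorname{Im}\langle f_k,g_k\rangle=1$.

Fix $\lambda>0$. The unitary $T_k=W(-\lambda g_k)$ shifts $\phi(f_k)$ by $\lambda$. Let $E_k$ be the spectral projection of $\phi(f_k)$ for the set $[-\lambda/2,\lambda/2)+d\lambda\mathbb Z$. Then
$$e^{(k)}_{jl}=T_k^{\,j}E_kT_k^{-l}\qquad(0\le j,l<d)$$
are matrix units in $\mathfrak A(O^{(k)})$.

For large $\kappa$, Chebyshev's inequality gives $\|(1-E_k)\Omega\|\le2/\lambda$. So $e^{(k)}_{jl}\Omega$ lies within $2/\lambda$ of $\delta_{l0}W(-j\lambda g_k)\Omega$. For fixed $\lambda$, the difference between these coherent vectors for $k$ and for $0$ tends to zero as $\kappa\to\infty$. Take $\lambda$ large, and then $\kappa$ large. ∎

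### 4.3. Arbitrary spacelike cones

As in [BF82], a *spacelike cone* is a set $a+\bigcup_{\lambda>0}\lambda O$, where the closure of the double cone $O$ is spacelike to the origin.

**Theorem 4.3.** *Let $\mathfrak A$ be the net of the free massless scalar field in $2+1$ dimensions, and let $\mathcal C$ be a unitary fusion category. There are an infravacuum $\pi$ satisfying duality, and a full braided subcategory of $\Delta(\pi)$ equivalent to $Z(\mathcal C)$, with the following properties.*

*a) For each object $\varrho$ of this subcategory, $\varrho\pi$ is locally normal, has positive energy, and is unitarily equivalent to $\pi$ on the spacelike complement of every spacelike cone.*

*b) For every proper orthochronous Lorentz transformation $L$, and all upright cones $C\Subset C_1$ whose caps are shorter than a half circle,*
$$\pi(\mathfrak A(LC'))'\subset\pi(\mathfrak A(LC_1))''.$$

*Proof.* 1. For $v\in S^1$ let $v^\perp$ be $v$ rotated by a right angle counterclockwise. The lightlike lines $\ell_v=\{(t,v+tv^\perp)\mid t\in\mathbb R\}$ form one of the two rulings of the hyperboloid of spacelike unit vectors. The connected Lorentz group preserves each ruling.

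Choose a dense sequence $L_0=1,L_1,\dots$ in this group, and define homeomorphisms $\gamma_k$ of $S^1$ by $L_k^{-1}\ell_v=\ell_{\gamma_kv}$. Then $L_k(0,\gamma_kv)\in\ell_v$. For fixed $n$, the double cones
$$O^{n,k}=L_k\big((0,\gamma_kv_n)+\{z\mid|z|<2^{-n-1}\}\big),\qquad0\le k\le n,$$
therefore all meet $\ell_{v_n}$.

2. We construct matrix units $e^{n,k}_{ij}$ by induction on $n$. Enlarge $F_n$ so that it contains the corresponding vectors for every family $k$. This set is still finite, because we shall put $e^{m,k}_{ij}=e^{m,0}_{ij}$ for $k>m$.

Take $O$ from Lemma 2.2, and apply Lemma 4.2 to $O^{n,0},\dots,O^{n,n}$, both with $\varepsilon=\varepsilon_n/3$. Dilate the resulting matrix units $e^{(k)}_{ij}$ by a factor $r_n\ge4^n$. This gives $e^{n,k}_{ij}\in\mathfrak A(r_nO^{n,k})$ for $k\le n$. The estimates of Lemma 4.2 are preserved, and
$$\|(U(a)-1)e^{n,0}_{ij}\Omega\|=\|(U(a/r_n)-1)e^{(0)}_{ij}\Omega\|.$$

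For large $r_n$ the last expression is less than $\varepsilon$ whenever $|a|\le n$. For large $r_n$ the regions $r_nO^{n,k}$, with their translates by $|a|\le n$, are also spacelike to $O$ and to all regions used at earlier steps. Lemma 2.2 then gives (S3) for the family $k=0$, and it gives
$$\|(e^{n,k}_{ij}-e^{n,0}_{ij})\Psi\|\le\varepsilon_n\qquad(\Psi\in F_n). \tag{4.2}$$

The family $k=0$ thus satisfies (S1)–(S3). We use it to define $\pi=\pi_\sigma$, with $\sigma$ as in Section 3.3. Theorem 3.4 provides the required subcategory.

3. The $k$th family satisfies (S1) and (S2) for the net $O\mapsto\mathfrak A(L_kO)$, with $\gamma_kv_n$ in place of $v_n$. Let $\pi^{(k)}_\tau$ be the representations which it defines. Since $\gamma_k$ maps arcs onto arcs, the sets $\{n\mid\gamma_kv_n\in D\}$ are again lattice cones. The proofs of Lemma 3.2 and Proposition 3.3 therefore apply to $\pi^{(k)}_\tau$ and the cones $L_kC$.

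We claim that $\pi^{(k)}_\tau\simeq\pi_\tau$ for every $\tau$. Mark the operators belonging to the $k$th family by a tilde, and put $w_n=S_n\tilde S_n$. Then
$$w_n-w_{n-1}=S_n(\tilde s_n-s_n)\tilde S_{n-1},\qquad w_n^*-w_{n-1}^*=\tilde S_n(s_n-\tilde s_n)S_{n-1}.$$
By (4.2) and the estimate used for (2.4), both $w_n$ and $w_n^*$ converge strongly. The limit $w$ is thus unitary.

By (2.2), $w$ intertwines $\hat\pi^{(k)}_\tau$ and $\hat\pi_\tau$. For $m\le n$ one has $w_n(\tilde e^m_{ij}\otimes1)w_n^*=e^m_{ij}\otimes1$. Hence $w(\tilde p\otimes1)w^*=p\otimes1$, which proves the claim.

So (1.1) holds for $\pi$, and (1.2) holds for the representations $\varrho\pi$, for the upright cones of each of the frames $L_k$.

4. The $L_k$ are dense, and the set of directions of $C_D$ shrinks to a point as $D$ does. Every spacelike cone therefore contains a cone $L_kC$ with $C$ upright. This proves a).

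For b) we may assume that the apex is the origin. Choose $C\Subset C_2\Subset C_3\Subset C_1$. The closure of each of these cones, intersected with the Euclidean unit sphere, is a compact subset of the next cone. For $L_k$ close to $L$ we thus have $LC\subset L_kC_2$ and $L_kC_3\subset LC_1$. It follows that
$$\pi(\mathfrak A(LC'))'\subset\pi(\mathfrak A(L_kC_2'))'\subset\pi(\mathfrak A(L_kC_3))''\subset\pi(\mathfrak A(LC_1))''.\qquad∎$$

## What Remains To Be Understood

The main open problem is to construct plektons relative to the vacuum of a Poincaré covariant local net. We have obtained translation covariance only, and our sectors are not attached to massive particles. This is why there is no conflict with [Mun98, BM12], by which a massive example would have to interact.

We have not determined all of $\Delta(\pi_\sigma)$. For the Levin–Wen states one may expect that every irreducible sector is the product of a sector from $Z(\mathcal C)$ with one belonging to the vacuum. We also do not know whether exact Haag duality can be achieved for all cones at once. Binnenhei's question about quasi-free endomorphisms in two dimensions is not decided by our construction.

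Finally, Theorem 3.4 puts a condition on the use of infravacua in theories with long range forces. Local normality, positivity of the energy and duality allow backgrounds whose sectors have nothing to do with the particle content of the theory. An intrinsic account of charges and statistics along these lines needs a further criterion for choosing the background.
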